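\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigOh}{\mathcal{O}}
\DeclareMathOperator{\vi}{\mathsf{vi}}
\DeclareMathOperator{\cvd}{\mathsf{cvd}}
\DeclareMathOperator{\cc}{\mathsf{cc}}
\DeclareMathOperator{\cost}{\mathsf{cost}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}

\title{Vertex integrity parameterized by cluster vertex deletion number:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{vertex integrity} of a graph is the least possible sum of the number of deleted vertices and the order of a largest surviving component.
Gima, Hanaka, Kobayashi, Murai, Ono, and Otachi proved that computing it is fixed-parameter tractable parameterized by the cluster vertex deletion number~$k$.
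We give a short, self-contained proof of their theorem.
After at most $2k+1$ labels and one integer are guessed, the problem splits into independent instances of \textsc{Knapsack}.
The algorithm takes $\bigOh((k+1)^{2k+1} n^{3})$ time on $n$-vertex graphs, whereas the earlier bound is doubly exponential in~$k$.
\end{abstract}

\section{Introduction}

Vertex integrity goes back to Barefoot et al.~\cite{BarefootES87}, who used it to quantify how cheaply a network can be broken into small pieces.
For a graph $G=(V,E)$, it is the number
\[
  \vi(G)=\min_{S\subseteq V}\Big\{|S|+\max_{C\in\cc(G-S)}|C|\Big\},
\]
where $\cc(G-S)$ consists of the vertex sets of the components of $G-S$, and an empty maximum is~$0$.
We call $S$ a \emph{$\vi(p)$-set} if the expression in braces is at most $p$, and a \emph{$\vi$-set} if it equals $\vi(G)$.
The associated decision problem is the following.
\begin{description}
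  \setlength{\itemsep}{0pt}
  \item[Problem.] \textsc{Unweighted Vertex Integrity}
  \item[Input.] A graph $G$ and an integer $p$.
  \item[Question.] Does $G$ have a $\vi(p)$-set?
\end{description}

The problem is NP-complete even for planar graphs~\cite{ClarkEF87}.
Fellows and Stueckle~\cite{FellowsS89} proved it fixed-parameter tractable in $p$, and Drange et al.~\cite{DrangeDH16} lowered the running time to $\bigOh(p^{p+1}n)$.

Gima et al.~\cite{GimaHKMOO24} classified the problem and its weighted versions under many structural parameters.
The first result on their list, and the one they single out as technically the hardest, is that the unweighted problem is fixed-parameter tractable parameterized by cluster vertex deletion number~\cite[Theorem~3.5]{GimaHKMOO24}.
Hanaka et al.~\cite{HanakaLVY24} subsequently proved W[1]-hardness for treedepth and for feedback edge set number, and gave single-exponential algorithms for vertex cover number, max-leaf number, and modular-width.
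For cluster vertex deletion number, we know of no proof other than the original one.

\subsection{Our results}

We reprove this theorem of Gima et al.\ in full (\cref{thm:main}).
The proof consists of two short lemmas and the textbook dynamic program for \textsc{Knapsack}.
It also reduces the dependence on the parameter $k$ from doubly exponential to $(k+1)^{2k+1}$.

\subsection{Overview of the proof ideas}

Let $D$ be a set of $k$ vertices such that $G-D$ is a disjoint union of cliques.

\paragraph{The earlier proof}
Gima et al.\ restrict attention to irredundant solutions and guess which large twin classes of a largest clique are deleted.
They pass to an auxiliary problem with undeletable vertices, enlarge $D$, and sort the cliques into doubly exponentially many types.
An exchange argument then shows that only the largest cliques of each type need to be considered.

\paragraph{The new proof}
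We start by guessing how a solution distributes $D$ among the remaining components.
A clique adjacent to two of the resulting classes of $D$ must lose a vertex.
There are at most $k+1$ such cliques, so we can guess where each of them goes.
A clique adjacent to just one class either joins that class or is cut off from it, and the best choices for a class form a \textsc{Knapsack} solution.
Twin classes, types, the auxiliary problem, and the exchange argument are not needed.

\paragraph{Ideas taken from earlier work}
The inequality in \cref{lem:shared} is inequality~(1) of~\cite{GimaHKMOO24}.
The last step of \cref{lem:labeling} is a version of the principle that an unnecessarily deleted vertex may be put back~\cite{DrangeDH16,GimaHKMOO24}.
Both are proved below.
Guessing a partition of a deletion set and finishing by dynamic programming is a standard technique; see, e.g., van Bevern et al.~\cite{BevernFSS15} for \textsc{Bisection}.
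Our guessing step is also close in spirit to the treatment of vertex cover number in~\cite{HanakaLVY24}, where every clique is a single vertex.

\section{Preliminaries}
\label{sec:pre}

Graphs are finite, simple, and non-empty.
For terminology from parameterized complexity, see~\cite{CyganFKLMPPS15}.
To \emph{guess} an object is to run the rest of the algorithm once for each of its possible values.

\paragraph{Cluster vertex deletion}
A set $D\subseteq V$ is a \emph{cluster vertex deletion set} if every component of $G-D$ is complete.
The least size of such a set is the \emph{cluster vertex deletion number} $\cvd(G)$~\cite{DouchaK12}.
These are exactly the sets that meet every induced three-vertex path.
Hence the usual three-way branching on such a path, run with budgets $0,1,2,\dots$, finds a minimum one in $\bigOh(3^{\cvd(G)}n^{3})$ time (see~\cite{HuffnerKMN10} for faster methods).

\paragraph{Knapsack}
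Given items with positive integer sizes $s_{1},\dots,s_{m}$, values $b_{1},\dots,b_{m}$, and an integer capacity $c\ge0$, \textsc{Knapsack} asks for a most valuable set of items of total size at most~$c$.
The best value $T(j,x)$ for the first $j$ items and capacity $x$ satisfies $T(0,x)=0$ and
\[
  T(j,x)=\max\{T(j-1,x),\ T(j-1,x-s_{j})+b_{j}\},
\]
where the second term is omitted if $s_{j}>x$.
This gives an optimal set in $\bigOh((m+1)(c+1))$ time~\cite{Bellman57}.

\section{The unweighted problem parameterized by $\cvd$}

\begin{theorem}
\label{thm:main}
A $\vi$-set of an $n$-vertex graph $G$ with $\cvd(G)=k$ can be found in $\bigOh((k+1)^{2k+1}n^{3})$ time.
In particular, \textsc{Unweighted Vertex Integrity} parameterized by $\cvd$ is fixed-parameter tractable.
\end{theorem}

We first restate the problem as a search for a cheapest labeling, and then show how to find one.
Throughout, $D$ is a cluster vertex deletion set of $G=(V,E)$ of size $k=\cvd(G)$, and the members of $\cc(G-D)$ are called \emph{clusters}.

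\subsection{Reduction to labelings}

A \emph{labeling} is a map $\lambda\colon V\to\{0,1,\dots,k\}$ that is constant on each cluster; we write $\lambda(K)$ for the label of a cluster~$K$.
The labeling \emph{deletes} a vertex $v$ if
\begin{itemize}
  \setlength{\itemsep}{0pt}
  \item[(a)] $v\in D$ and $\lambda(v)=0$, or
  \item[(b)] $v$ has a neighbor $u\in D$ with $\lambda(u)\notin\{0,\lambda(v)\}$.
\end{itemize}
Let $S_{\lambda}$ be the set of deleted vertices.
The other vertices are divided into (possibly empty) \emph{parts}: the set $\lambda^{-1}(i)\setminus S_{\lambda}$ for each $i\in\{1,\dots,k\}$, and the set $K\setminus S_{\lambda}$ for each cluster $K$ of label~$0$.
Let $\ell_{\lambda}$ be the largest size of a part, and put $\cost(\lambda)=|S_{\lambda}|+\ell_{\lambda}$.

\begin{lemma}
\label{lem:labeling}
For every labeling $\lambda$, the set $S_{\lambda}$ is a $\vi(\cost(\lambda))$-set.
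The minimum cost of a labeling is $\vi(G)$.
\end{lemma}
\begin{proof}
An edge of $G-S_{\lambda}$ either lies in a cluster or has an end in $D$.
In the latter case, that end has a positive label by~(a), and the other end has the same label by~(b).
In both cases the edge lies within a part.
Thus each component of $G-S_{\lambda}$ lies within a part, which proves the first statement and gives $\cost(\lambda)\ge\vi(G)$.

Conversely, let $S$ be a $\vi$-set, and let $C_{1},\dots,C_{r}$, where $r\le k$, be the components of $G-S$ that meet~$D$.
Define $\lambda$ by giving label $i$ to the vertices of $D\cap C_{i}$ and to all clusters that meet $C_{i}$, and label $0$ to everything else.
This is well defined because a clique meets at most one component of $G-S$.
For the same reason, a vertex outside $S$ has label $i\ge1$ exactly when it lies in~$C_{i}$.

A vertex $v\notin S$ is not deleted by~(a).
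Nor is it deleted by~(b): if $v$ has a neighbor $u\in D$ of label $i\ge1$, then $u\in C_{i}$, so $v\in C_{i}$ and $\lambda(v)=i$.
Hence $S_{\lambda}\subseteq S$.
Now let $P$ be any part.
The set $P\setminus S$ is contained in some $C_{i}$ or in a cluster, so it meets at most one component of $G-S$.
Since $S_{\lambda}$ and $P\cap S$ are disjoint subsets of $S$,
\[
  |S_{\lambda}|+|P|\le|S|+|P\setminus S|\le\vi(G).
\]
Therefore $\cost(\lambda)\le\vi(G)$.
\end{proof}

A cluster \emph{sees} a label $i\ge1$ if one of its vertices has a neighbor in $D$ of label~$i$.
It is \emph{shared} if it sees at least two labels.
Both notions depend only on the labels of the vertices in~$D$.

\begin{lemma}
\label{lem:shared}
A labeling $\lambda$ of minimum cost has at most $k+1$ shared clusters.
\end{lemma}
\begin{proof}
Let $Q$ be a largest cluster.
Removing $D$ shows that $\vi(G)\le k+|Q|$.
Since $Q\setminus S_{\lambda}$ lies within a part,
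\[
  |S_{\lambda}\setminus Q|+|Q|=|S_{\lambda}|+|Q\setminus S_{\lambda}|\le\cost(\lambda)=\vi(G)\le k+|Q|.
\]
So $S_{\lambda}$ meets at most $k$ clusters other than~$Q$.
Every shared cluster sees a label different from its own, and thus meets $S_{\lambda}$ by~(b).
\end{proof}

\subsection{Finding a labeling of minimum cost}

\begin{proof}[Proof of \cref{thm:main}]
Let $\lambda$ be a labeling of minimum cost.
We guess $\ell=\ell_{\lambda}$ from $\{0,\dots,n\}$ and the labels of the vertices in~$D$.
This determines the shared clusters.
If there are more than $k+1$ of them, we discard the guess by \cref{lem:shared}; otherwise we guess their labels too.
Whether a vertex is deleted depends only on its own label and the labels in~$D$.
So for each $i\in\{1,\dots,k\}$ we know the number $n_{i}$ of undeleted vertices of label $i$ in $D$ and the shared clusters.
We discard the guess if some $n_{i}$ exceeds~$\ell$.

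Each cluster still unlabeled sees at most one label.
If it sees none, it loses no vertex, whatever label it receives.
Let $\cK_{i}$ be the family of clusters that see $i$ and no other label.
For $K\in\cK_{i}$, let $b(K)$ be the number of vertices of $K$ with a neighbor in $D$ of label~$i$.
By~(b), $K$ loses no vertex if it receives label $i$, and exactly $b(K)$ vertices otherwise.
For each $i$, we use \textsc{Knapsack} to find a family $\cF_{i}\subseteq\cK_{i}$ that
\begin{equation}
  \text{maximizes}\quad \sum_{K\in\cF_{i}}b(K)
  \qquad\text{subject to}\qquad
  n_{i}+\sum_{K\in\cF_{i}}|K|\le\ell.
  \label{eq:knapsack}
\end{equation}
We complete the guess to a labeling $\mu$ by giving label $i$ to the clusters in $\cF_{i}$ and label $0$ to all remaining clusters.
Over all guesses, we output $S_{\mu}$ for a cheapest $\mu$ obtained in this way.

By \cref{lem:labeling}, it suffices to show that the correct guess yields $|S_{\mu}|\le|S_{\lambda}|$ and $\ell_{\mu}\le\ell$.
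The family $\{K\in\cK_{i}\mid\lambda(K)=i\}$ is feasible in~\eqref{eq:knapsack}, because the left-hand side of the constraint then counts vertices of the part $\lambda^{-1}(i)\setminus S_{\lambda}$.
Hence the clusters in $\cK_{i}$ together lose no more vertices under $\mu$ than under~$\lambda$.
Elsewhere the two labelings delete the same vertices, so $|S_{\mu}|\le|S_{\lambda}|$.

The part of $\mu$ with label $i\ge1$ has size $n_{i}+\sum_{K\in\cF_{i}}|K|\le\ell$.
Any other part of $\mu$ is $K\setminus S_{\mu}$ for a cluster $K$ with $\mu(K)=0$.
A vertex of $K$ deleted by $\lambda$ has a neighbor in $D$ of positive label, so $\mu$ deletes it as well.
Thus $K\setminus S_{\mu}\subseteq K\setminus S_{\lambda}$, and the latter set lies within a part of~$\lambda$.
Therefore $\ell_{\mu}\le\ell$.

There are at most $(n+1)(k+1)^{k}(k+1)^{k+1}$ guesses.
Each takes $\bigOh(n^{2})$ time, since its $k\le n$ instances of \textsc{Knapsack} have capacities at most $n$ and at most $n$ items in total.
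The $\bigOh(3^{k}n^{3})$ time needed to find $D$ is also within the stated bound.
\end{proof}

\section{Concluding remarks}

We have shown that the parameterization by $\cvd$ comes down to a bounded number of guessed labels and \textsc{Knapsack}.
We aimed for a short argument and did not optimize the running time.

The proof also shows where unit weights matter.
With positive integer weights, the calculation in \cref{lem:shared} bounds the number of shared clusters only by one plus the \emph{weight} of~$D$.
This is consistent with the W[1]-hardness of the unary-weighted problem parameterized by $\cvd$~\cite{GimaHKMOO24}.

\cref{lem:shared} relies on the objective being the sum of the deletion size and the largest component order.
This suggests two questions.
\begin{itemize}
  \item Does the approach extend to \textsc{Component Order Connectivity}~\cite{DrangeDH16}, where the two quantities are bounded separately?
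  \item Does it help with \textsc{Critical Node Cut}, whose complexity parameterized by $\cvd$ was left open by Knop et al.~\cite{KnopMV25}?
\end{itemize}

\end{document}
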